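\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\DR}{\mathsf{DR}}
\newcommand{\logDR}{\mathsf{logDR}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\logCH}{\mathsf{logCH}}
\newcommand{\sPP}{\mathsf{sPP}}
\newcommand{\Pic}{\mathfrak{Pic}}
\newcommand{\Cont}{\mathrm{Cont}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Aff}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sT}{\mathsf T}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
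\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{Logarithmic double ramification cycles\\ without stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The class $\logDR_{g,A}$ refines the double ramification cycle $\DR_{g,A}$ to the log blow-ups of $\Mbar_{g,n}$. Holmes, Molcho, Pandharipande, Pixton, and Schmitt computed it in terms of a stability condition, which must be small and nondegenerate.

We prove a formula in which no stability condition appears. The difference $\logDR-\DR$ is a sum over graphs carrying an acyclic flow. Each graph contributes the product of the ordinary double ramification cycles of its vertices, multiplied by a universal piecewise polynomial which we give in closed form. The identity holds on the universal Picard space, and hence for every twist of the line bundle. As a consequence, we determine the class defined by the earlier formula for every nondegenerate stability condition, large or small, together with its wall-crossing.
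\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Double ramification cycles}

Fix $g\ge0$ and $n\ge1$. Let $\Pic$ be the relative Picard space of line bundles of total degree $0$ over the stack $\mathfrak M_{g,n}$ of prestable curves. It is nonsingular, with a normal crossings boundary whose strata are indexed by pairs $(\Gamma,D)$ of a dual graph and a multidegree. Let $\cZ\subset\Pic$ be the closure of the zero section over the nonsingular curves. The universal double ramification cycle of \cite{BHPSS} is
$$\DR=[\cZ]\in\CH^g(\Pic)\,.$$
We write $\DR(\cL)$ for its pullback to a family of curves carrying a line bundle $\cL$. For integers $A=(a_1,\dots,a_n)$ with sum $k(2g-2+n)$, the bundle
$$\cL_A=(\omega^{\log})^{\otimes k}\Big(-\sum_i a_ix_i\Big)$$
gives the class $\DR_{g,A}=\DR(\cL_A)$ on $\Mbar_{g,n}$.

We recall Pixton's formula in the notation of \cite[\S6.3]{HMPPS}. A \emph{flow} $w$ on $\Gamma$ is an integer function on oriented edges which changes sign when an edge is reversed. Its divisor $\dv w$ records the total flow into each vertex. For $D$ of degree $0$, let
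$$\Cont_{\Gamma,D}=\Bigg[r^{-h^1(\Gamma)}\sum_{\substack{w\bmod r\\ \dv w\equiv D}}\ \prod_{e\in E(\Gamma)}\exp\Big(\frac{\overline w_e(r-\overline w_e)}2\,\ell_e\Big)\Bigg]_{r=0},$$
where $\overline w_e\in\{0,\dots,r-1\}$ represents $w$ on either orientation of $e$. These series in the edge lengths $\ell_e$ are compatible with contraction of edges. Let $\Phi$ be the map from piecewise polynomials to logarithmic Chow classes, and let $\eta$ be the pushforward of $c_1(\cL)^2$ from the universal curve. By \cite{JPPZ} and \cite[Theorems 7 and 8]{BHPSS}, the class $\mathbf P=\exp(-\eta/2)\,\Phi(\Cont)$ satisfies
\begin{equation}\label{pixton}
\mathbf P^g=\DR\,,\qquad \mathbf P^d=0\quad\text{for }d>g\,.
\end{equation}

\subsection{Logarithmic double ramification cycles}

On a log modification of $\Pic$, the class $\DR$ pulls back to the total transform of $\cZ$. The class $\logDR\in\logCH^g(\Pic)$ is represented instead by the \emph{strict} transform of $\cZ$, on any sufficiently fine nonsingular log modification of a finite type open substack \cite{HS}. Its pullback by $\cL_A$ is the class $\logDR_{g,A}$ constructed by Holmes \cite{Ho}.

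The main result of Holmes, Molcho, Pandharipande, Pixton, and Schmitt \cite[Theorem B]{HMPPS} is a formula for $\logDR_{g,A}$. A nondegenerate stability condition $\theta$ determines a log modification $\Mbar^\theta_{g,A}$ and a $\theta$-stable twist $\cL^\theta$ of $\cL_A$. Pixton's formula for $\cL^\theta$ defines a class $\mathbf P^{g,\theta}_{g,A}$, and
\begin{equation}\label{old}
\logDR_{g,A}=\mathbf P^{g,\theta}_{g,A}\qquad\text{if $\theta$ is small and nondegenerate.}
\end{equation}
Two problems are raised in \cite[\S1.7.3]{HMPPS}: to find a formula which does not depend upon nondegeneracy, and to interpret $\mathbf P^{g,\theta}_{g,A}$ and its wall-crossing when $\theta$ is large.

Chiodo and Holmes \cite{CH} have given another proof of \eqref{old}, valid in any characteristic and for more general stability conditions. Their method also passes to a suitable twist, as does the earlier method of Holmes and Schwarz \cite{HS}. Molcho and Ranganathan \cite{MR} compare the strict and total transforms directly, by applying Fulton's blow-up formula on Artin fans one blow-up at a time. They obtain an algorithm and conclude that $\logDR_{g,A}$ is tautological. A closed formula for $\logDR-\DR$ is given in genus $1$ in \cite[\S8]{HMPPS}.

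We compute $\logDR-\DR$ in every genus. The result is stated geometrically in Theorem \ref{A} and in terms of piecewise polynomials in Theorem \ref{B}. Stability conditions are treated in Theorem \ref{C}.

\subsection{The coefficient of an acyclic graph}\label{coeff}

Let $G=(V,E)$ be a connected directed graph without directed cycles, and let $h=h^1(G)$. Parallel edges are allowed. We associate to $G$ a piecewise polynomial $\delta_G$ on $\R^E_{\ge0}$, using four constructions.

\medskip\noindent$\bullet$
Let $K_G\subset\R^E$ be the space of vectors $u$ of the form
$$u_e=\beta(\mathrm{head}\ e)-\beta(\mathrm{tail}\ e)\,,\qquad \beta\in\R^V.$$
We use the standard inner product on $\R^E$, and write $\pr_G$ for the orthogonal projection onto $K_G$.

\medskip\noindent$\bullet$
Define functions on $K_G$ by
$$\Psi_G(u)=\sum_{(v_1,\dots,v_{|V|})}\ \prod_{i=1}^{|V|-1}\frac1{\beta(v_{i+1})-\beta(v_i)}\,,\qquad N_G(u)=\Psi_G(u)\prod_{e\in E}u_e\,.$$
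The sum is over the orderings of $V$ in which every edge points forward. This is Greene's rational function \cite{Gr}, studied further in \cite{BF,BFLR}. The numerator $N_G$ is a polynomial of degree $h$.

\medskip\noindent$\bullet$
For $y\in\R^E_{\ge0}$, let $z_G(y)$ be the point nearest to $y$ in the polytope
$$\{\,z\in K_G\ :\ 0\le z_e\le y_e\ \text{for all }e\,\}\,.$$
The map $z_G$ is piecewise linear.

\medskip\noindent$\bullet$
A \emph{polar fraction} on a Euclidean space is a function
$$\frac{p(\pr\, u)}{l_1(u)^{k_1}\cdots l_s(u)^{k_s}}\,,\qquad s,k_i\ge1\,,$$
where the $l_i$ are independent linear forms, $\pr$ is the orthogonal projection onto their common kernel, and $p$ is a polynomial. By \cite{GPZ2}, a rational function $f$ whose denominator is a product of linear forms is uniquely the sum of a polynomial $[f]_+$ and a linear combination of polar fractions.

\begin{definition}\label{defdelta}
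For $F\subset E$, let $y_F$ be obtained from $y$ by setting the coordinates outside $F$ to zero. Define rational functions of $u\in K_G$ by
$$f_{G,F}(y,u)=\sum_{F'\subset F}(-1)^{|F\setminus F'|}\ \frac{N_G\big(u-z_G(y_{F'})\big)}{\prod_{e\notin F}u_e}\,,$$
and let $q_{G,F}(y,u)=[f_{G,F}(y,u)]_+$. The \emph{coefficient} of $G$ is
$$\delta_G(y)=\sum_{F\subset E}\ q_{G,F}(y,\pr_G\,y)\prod_{e\notin F}y_e\,.$$
\end{definition}

The function $\delta_G$ is homogeneous of degree $h$. It vanishes on the boundary of $\R^E_{\ge0}$, because $f_{G,F}$ vanishes when $y_e=0$ for some $e\in F$. If $G$ is a point, then $\delta_G=1$. If $G$ consists of $s$ parallel edges, then
\begin{equation}\label{banana}
\delta_G=(\overline y-\min y)^{s-1}-\overline y^{\,s-1}\,,\qquad \overline y=\tfrac1s(y_1+\dots+y_s)\,.
\end{equation}

\subsection{Comparing $\logDR$ and $\DR$}

A flow is \emph{acyclic} if there is no oriented cycle along which it is nonnegative and not identically zero. A \emph{flow graph} $(G,w)$ is a prestable graph of genus $g$ with $n$ legs, together with a nowhere zero acyclic flow. We orient $G$ so that every $w_e$ is positive. The \emph{trivial} flow graph is the one without edges.

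Let $j:\Pic_{G,w}\to\Pic$ be the gluing map from the space of prestable curves $C_v$ glued along $G$, with a line bundle $\cL$ of degree $(\dv w)(v)$ on $C_v$. For an oriented edge $\vec e$ pointing to $v$, let $p_{\vec e}\in C_v$ be the branch of the node. The bundles
$$\cL_v=\cL|_{C_v}\Big(-\sum_{\vec e\to v}w(\vec e)\,p_{\vec e}\Big)$$
have degree $0$. The piecewise polynomial $\delta_G(w\ell)$, obtained by setting $y_e=w_e\ell_e$, defines a class on a log modification which is supported over the stratum of $G$. It can therefore be multiplied by classes on $\Pic_{G,w}$. This product, written $\star$, is constructed in Section \ref{star}. Let
$$\sT_{G,w}=\frac1{|\Aut(G,w)|}\ j_*\Big(\delta_G(w\ell)\star\prod_{v\in V(G)}\DR(\cL_v)\Big)\ \in\ \logCH^g(\Pic)\,.$$
The trivial flow graph contributes $\DR$.

\begin{introtheorem}\label{A}
In $\logCH^g(\Pic)$, we have
$$\logDR=\DR+\sum_{(G,w)\ \mathrm{nontrivial}}\sT_{G,w}\,.$$
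\end{introtheorem}

The sum is finite on every finite type open substack, since a graph carries only finitely many acyclic flows with a given divisor.

The proof uses neither \eqref{pixton} nor \eqref{old}. As in \cite{MR}, we lift the comparison to a fibre product of Artin fans. We show that a class there is determined by its images in certain equivariant Chow rings of toric varieties. In those rings, Theorem \ref{A} becomes an identity for Greene's function.

\subsection{Formula for $\logDR$}

For a partition $P$ of $V(\Gamma)$ into blocks $B$ which induce connected subgraphs $\Gamma[B]$, let $\Gamma/P$ be the graph obtained by contracting every $\Gamma[B]$ to a point. On the cone of $(\Gamma,D)$, define
\begin{equation}\label{Q}
\mathfrak Q=\sum_{P}\sum_{w}\ \delta_{\Gamma/P}(w\ell)\ \exp\Big(-\frac12\sum_{e\in E(\Gamma/P)}w_e^2\,\ell_e\Big)\ \prod_{B\in P}\Cont_{\Gamma[B],\,D-\dv w}\,.
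\end{equation}
Here $w$ runs over the nowhere zero acyclic flows on $\Gamma/P$ whose divisor is the image of $D$. To form $D-\dv w$ on $\Gamma$, we extend $w$ by zero. The partition with one block contributes $\Cont_{\Gamma,D}$. The series \eqref{Q} are compatible with contraction of edges, since $\Cont$ is compatible and $\delta$ vanishes on the boundary.

\begin{introtheorem}\label{B}
The class $\exp(-\eta/2)\,\Phi(\mathfrak Q)\in\logCH^*(\Pic)$ equals $\logDR$ in degree $g$ and vanishes in all higher degrees. In particular,
$$\logDR_{g,A}=\Big[\exp\Big(-\frac12\big(k^2\kappa_1-\sum_i a_i^2\psi_i\big)\Big)\cdot\Phi(\mathfrak Q)\Big]_g\ \in\ \logCH^g(\Mbar_{g,n})\,,$$
where \eqref{Q} is evaluated on stable graphs $\Gamma$, with $D$ the multidegree of $\cL_A$.
\end{introtheorem}

The formula involves no choices and no quasi-stable graphs. In particular, it is equivariant under permutations of the markings.

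\subsection{Stability conditions and wall-crossing}

A \emph{twist} of $\cL_A$ is a line bundle $\widehat\cL=\cL_A(\alpha)$, where $\alpha$ is a strict piecewise linear function on a log curve which subdivides the universal curve over a log modification of $\Mbar_{g,n}$.

\begin{introtheorem}\label{C}
\begin{enumerate}
\item[(i)] For every twist $\widehat\cL$ of $\cL_A$,
$$\logDR_{g,A}=\DR(\widehat\cL)+\sum_{(G,w)\ \mathrm{nontrivial}}\sT_{G,w}(\widehat\cL)\,.$$
\item[(ii)] For every nondegenerate stability condition $\theta$ of degree $0$,
$$\mathbf P^{g,\theta}_{g,A}=\logDR_{g,A}-\sum_{(G,w)\ \mathrm{nontrivial}}\sT_{G,w}(\cL^\theta)\,.$$
If $\theta$ is small, every term of the sum is zero.
\end{enumerate}
\end{introtheorem}

Part (ii) contains \eqref{old}. It also gives the wall-crossing between any two nondegenerate stability conditions:
$$\mathbf P^{g,\theta}_{g,A}-\mathbf P^{g,\theta'}_{g,A}=\sum_{(G,w)\ \mathrm{nontrivial}}\big(\sT_{G,w}(\cL^{\theta'})-\sT_{G,w}(\cL^{\theta})\big)\,.$$
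Part (i) applies to semistable twists for degenerate $\theta$ as well. We do not claim that the resulting piecewise polynomials are strict on the subdivision associated to a degenerate $\theta$.

\subsection*{Conventions}

We work over $\mathbb C$, with rational Chow groups. For Artin stacks, we use the groups of Kresch \cite{Kr}, with proper representable pushforward as in \cite[Appendix B]{BS}. On a nonsingular stack, these map to the operational groups \cite[Appendix C]{BS}, in which \eqref{pixton} and our theorems are stated. We write $\sPP$ for strict piecewise polynomials. They form the Chow ring of a nonsingular Artin fan \cite{MPS,MR}.

\section{Acyclic graphs}

Let $G=(V,E)$ be as in Section \ref{coeff}. For an edge $e$, let $G/e$ be obtained by identifying the ends of $e$ and deleting \emph{all} the edges which join them. Then $K_{G/e}$ is the hyperplane $u_e=0$ in $K_G$. If $G/e$ has a directed cycle, the sum defining $\Psi_{G/e}$ is empty and $\Psi_{G/e}=0$.

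\subsection{The functions $N_G$ and $z_G$}

Let $T_G\subset\Gm^E$ be the subtorus with cocharacter space $K_G$, and let $Z_G\subset\Aff^E$ be its closure.

\begin{lemma}\label{greene}
\begin{enumerate}
\item[(i)] The function $N_G$ is the class of $Z_G$ in $\CH^*_{T_G}(\Aff^E)=\Q[K_G]$. In particular, it is a polynomial of degree $h$.
\item[(ii)] The function $\Psi_G$ has at most a simple pole along $u_e=0$, and
$(u_e\Psi_G)|_{u_e=0}=\Psi_{G/e}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cone $K_G\cap\R^E_{\ge0}$ is triangulated by the unimodular cones
$$\beta(v_1)\le\dots\le\beta(v_{|V|})\,,$$
one for each ordering in the definition of $\Psi_G$. The triangulation gives an equivariant resolution of $Z_G$. It has one fixed point for each ordering, with tangent weights $\beta(v_{i+1})-\beta(v_i)$. Localization proves (i).

An ordering contributes a pole along $u_e=0$ exactly when the ends of $e$ are adjacent in it. Such orderings correspond to the orderings for $G/e$, which proves (ii).
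\end{proof}

\begin{lemma}\label{zlemma}
The map $z_G$ is continuous and piecewise linear, with rational coefficients.
\begin{enumerate}
\item[(i)] No nonzero vector of $K_G\cap\R^E_{\ge0}$ has support contained in the support of $y-z_G(y)$.
\item[(ii)] If $y$ vanishes on all edges joining the ends of $e$, and $G/e$ has no directed cycle, then $z_G(y)=z_{G/e}(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose which of the inequalities $0\le z_e\le y_e$ are to be equalities. The Lagrange conditions for the nearest point are then rational linear equations and weak inequalities in $y$, $z$, and the multipliers. Hence the graph of $z_G$ is a finite union of rational polyhedral cones, which proves the first claim.

If $z'$ violated (i), then $z_G(y)+\epsilon z'$ would lie in the polytope and be nearer to $y$, for small $\epsilon>0$. In (ii), the two minimization problems coincide.
\end{proof}

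\subsection{Expansion over contractions}

Let $\mathcal P(G)$ be the set of partitions $P$ of $V$ into connected blocks for which $G/P$ has no directed cycle. For such $P$, the space $K_{G/P}$ is the subspace of $K_G$ on which $\beta$ is constant on blocks. The orthogonal projection of $u\in K_G$ onto it depends only on the coordinates in $E(G/P)$, and equals $\pr_{G/P}\,u$. Let
$$\Psi_P=\prod_{B\in P}\Psi_{G[B]}\,,\qquad N_P=\prod_{B\in P}N_{G[B]}\,.$$

\begin{proposition}\label{expansion}
For every $F\subset E$, we have an identity of rational functions of $u\in K_G$,
\begin{equation}\label{exp}
f_{G,F}(y,u)=\sum_{\substack{P\in\mathcal P(G)\\ F\subset E(G/P)}}q_{G/P,F}(y,\pr_{G/P}\,u)\ \Psi_P(u)\,.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $|V|$, the case $|V|=1$ being trivial. The partition $P_0$ into singletons contributes $q_{G,F}$. For $P\neq P_0$, each summand of $\Psi_P$ is the reciprocal of a product of independent linear forms with common kernel $K_{G/P}$. So the term of $P$ is a sum of polar fractions. Let $R$ be the result of subtracting from $f_{G,F}$ all the terms with $P\ne P_0$. If $R$ is a polynomial in $u$, then $R=[f_{G,F}]_+$ and we are done.

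By Lemma \ref{greene}(i), $R\prod_{e\notin F}u_e$ is a polynomial. We must therefore show that $R$ has no pole along $u_e=0$ for $e\notin F$. Let $\Pi$ be the set of edges joining the ends of $e$. For $F'\subset F$, the vector $z=z_G(y_{F'})$ vanishes outside $F$. It vanishes on $e$, and hence on $\Pi$. The corresponding term of $f_{G,F}$ is
\begin{equation}\label{term}
\pm\,\Psi_G(u-z)\prod_{e'\in F}(u_{e'}-z_{e'})\,.
\end{equation}

\medskip\noindent$\bullet$
Suppose that $\Pi$ meets $F$. One factor of the product in \eqref{term} is then $u_e$, which cancels the pole. Every $P$ in \eqref{exp} separates the ends of $e$, so $\Psi_P$ has no pole along $u_e=0$ either.

\medskip\noindent$\bullet$
Suppose that $\Pi\cap F=\emptyset$ and that $G/e$ has no directed cycle. All poles along $u_e=0$ are simple. By Lemmas \ref{greene}(ii) and \ref{zlemma}(ii), the residue of $f_{G,F}$ is $f_{G/e,F}$. The partitions which contribute a residue are those with both ends of $e$ in one block. They are identified with the elements of $\mathcal P(G/e)$, and their residues are the terms of \eqref{exp} for $G/e$. By induction, the residue of $R$ is zero.

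\medskip\noindent$\bullet$
Suppose that $\Pi\cap F=\emptyset$ and that $G/e$ has a directed cycle. The residue of \eqref{term} vanishes, since $\Psi_{G/e}=0$. If $P\in\mathcal P(G)$ has both ends of $e$ in a block $B$, then the directed cycle lies in $G[B]/e$, because $G/P$ has no directed cycle. So the residue of $\Psi_P$ vanishes too.
\end{proof}

The form of this argument is borrowed from the local Euler--Maclaurin formula of Berline and Vergne \cite{BV}, whose coefficients were identified with holomorphic parts by Guo, Paycha, and Zhang \cite{GPZ1}.

For $u\in\R^E$, let $\delta_G(y,u)=\sum_F q_{G,F}(y,\pr_G\,u)\prod_{e\notin F}u_e$, so that $\delta_G(y)=\delta_G(y,y)$. Multiply \eqref{exp} by $\prod_{e\notin F}u_e$ and sum over $F$. The alternating sums on the left cancel except for $F'=E$, and we obtain
\begin{equation}\label{key}
N_G\big(u-z_G(y)\big)=\sum_{P\in\mathcal P(G)}\delta_{G/P}(y,u)\,N_P(u)\,,\qquad u\in K_G\,.
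\end{equation}

\section{Toric calculations}\label{toric}

\subsection{Definitions}

Let $w$ be an acyclic flow on a connected graph $\Gamma$ with edge set $E$. Let $G$ be obtained by contracting the edges on which $w$ vanishes and orienting the others so that $w_e>0$. Then $G$ has no directed cycle. Let $\sigma=\R^E_{\ge0}$ have coordinates $\ell_e$, and put $y_e=w_e\ell_e$ for $e\in E(G)$. Define
$$T_w=\{\,t\in\Gm^E\ :\ (t_e^{w_e})_{e\in E(G)}\in T_G\,\}\,,\qquad m(w)=|T_w/T_w^\circ|\,,$$
where $T_w^\circ$ is the identity component.

The cocharacter space of $T_w^\circ$ is $K_w=\{\ell: y\in K_G\}$. Since $w$ is acyclic, the cone $\tau_w=K_w\cap\sigma$ meets the interior of $\sigma$. Let $Y_w$ be the affine toric variety with cone $\tau_w$ and torus $T_w^\circ$. It is the normalization of the closure of $T_w^\circ$ in $\Aff^E$.

Let $\pi:\widetilde\Aff\to\Aff^E$ be given by a nonsingular subdivision $\widetilde\sigma$ of $\sigma$ such that $z_G(y)$ is linear on each cone. Let $\mathfrak a_w\subset\Q[\ell]$ be the ideal of $K_w$. Passing from $\Gm^E$ to the subtorus $T_w^\circ$ replaces an equivariant Chow group by its quotient by $\mathfrak a_w$, see \cite{Br}. In particular,
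$$\CH^*_{T_w^\circ}(\widetilde\Aff)=\sPP(\widetilde\sigma)/\mathfrak a_w\sPP(\widetilde\sigma)=:R_w\,.$$
Polynomials on $K_G$ define elements of $R_w$ by the substitution $u=y$.

\subsection{The strict transform}

\begin{lemma}\label{strict}
The closure of $T_w^\circ$ in $\widetilde\Aff$ has class
$$\frac1{m(w)}\,N_G\big(y-z_G(y)\big)\in R_w\,.$$
\end{lemma}

\begin{proof}
Replacing $w$ by a positive multiple $aw$ does not change $T_w^\circ$. It multiplies both $m(w)$ and $N_G(y-z_G(y))$ by $a^{h^1(G)}$. We may therefore assume that the nonnegative functions $\rho_e=y_e-z_G(y)_e$ are integral on $\widetilde\sigma$.

On the affine chart of a cone $\kappa$, the functions $\rho_e|_\kappa$ extend to characters, which we choose to differ from $(t_e^{w_e})$ by a homomorphism $\Gm^E\to T_G$. These characters are regular on the chart and define a map to $\Aff^{E(G)}$. On overlaps, the maps differ by $T_G$-valued functions. They glue to a morphism
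$$\varrho:[\widetilde\Aff/T_w^\circ]\to[\Aff^{E(G)}/T_G]\,,\qquad \varrho^*u_e=\rho_e\,.$$

On the orbit of $\kappa$, the coordinates of $\varrho$ which vanish are indexed by the support of $\rho$ on the relative interior of $\kappa$. The set of vanishing coordinates at a point of $Z_G$ is the support of a vector in $K_G\cap\R^{E(G)}_{\ge0}$. By Lemma \ref{zlemma}(i), the preimage of $Z_G$ can meet the orbit of $\kappa$ only if $\rho$ vanishes on $\kappa$.

The chart of such a cone is the product of an affine space and a torus. On it, $\varrho$ is induced by a surjection from the torus factor to $\Gm^{E(G)}/T_G$, extending $t\mapsto[t^w]$. Hence $\varrho$ is smooth near the preimage of $Z_G$, and that preimage is the closure of $T_w$.

By Lemma \ref{greene}(i), the closure of $T_w$ has class $N_G(\rho)$. It has $m(w)$ components. They are translates of one another under the connected group $\Gm^E$, so their classes are equal.
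\end{proof}

\subsection{Faces}

For $P\in\mathcal P(G)$, let $w_P$ be the induced flow on $G/P$. The cone $\tau_{w_P}$ is a face of $\tau_w$. The corresponding orbit closure $Y_{w,P}\subset Y_w$ maps to the subspace $\Aff_P\subset\Aff^E$ where the coordinates in $E(G/P)$ vanish.

\begin{lemma}\label{faces}
The equivariant pushforward of $[Y_{w,P}]$ to $\Aff_P$ is
$$\frac{m(w_P)}{m(w)}\,N_P(y)\cap[\Aff_P]\,.$$
\end{lemma}

\begin{proof}
Let $T'\subset\Aff_P$ be the preimage of $\prod_BT_{G[B]}$ under $t\mapsto(t_e^{w_e})$, taken inside the dense torus of $\Aff_P$. The power map is flat, so the closure of $T'$ has class $N_P(y)$. The closure of $T'^\circ$ has class $N_P(y)/|\pi_0T'|$.

Forgetting the coordinates in $E(G/P)$ gives an exact sequence
$$1\to T_{w_P}\to T_w\to T'\to1\,.$$
The last map is surjective because the missing coordinates can be found by extracting roots. The dense torus $T_w^\circ/T_{w_P}^\circ$ of $Y_{w,P}$ maps onto $T'^\circ$. The degree $d$ of this map is the order of the kernel of $\pi_0T_{w_P}\to\pi_0T_w$. Hence $m(w)\,d=m(w_P)\,|\pi_0T'|$, and the pushforward $d\,N_P(y)/|\pi_0T'|$ is as claimed.
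\end{proof}

\subsection{The central fibre}

\begin{lemma}\label{inj}
The pushforward $\CH_*^{T_w^\circ}(\pi^{-1}(0))\to R_w$ is injective.
\end{lemma}

\begin{proof}
We may assume $E\neq\emptyset$. The fibre $\pi^{-1}(0)$ is the union of the orbits of the interior cones. The $\Gm^E$-equivariant Euler class of each orbit is a nonzerodivisor. Filtering by orbits, we find that $\CH_*^{\Gm^E}(\pi^{-1}(0))$ is the ideal $J$ in the exact sequence
$$0\to J\to\sPP(\widetilde\sigma)\to\sPP(\partial\widetilde\sigma)\to0\,.$$
The two rings are the face rings of a triangulated ball and of its boundary sphere. By Reisner's theorem \cite{Re}, they are Cohen--Macaulay of dimensions $|E|$ and $|E|-1$. So $J$ has depth $|E|$, and is a free module over $\Q[\ell]$.

We must show that $J\cap\mathfrak a_w\sPP(\widetilde\sigma)=\mathfrak a_wJ$. Let $b=\prod_e\ell_e$, so that $b\cdot\sPP(\widetilde\sigma)\subset J$. If $x$ lies in the intersection, then $bx\in\mathfrak a_wJ$. The module $J/\mathfrak a_wJ$ is free over the domain $\Q[K_w]$. In this domain $b\neq0$, because $K_w$ meets the interior of $\sigma$. Hence $x\in\mathfrak a_wJ$.
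\end{proof}

\section{Theorem \ref{A}}

\subsection{Universal constructions}

Fix a finite set of pairs $(\Gamma,D)$ which is closed under contraction, and let $X\subset\Pic$ be the union of the corresponding strata. It suffices to prove Theorem \ref{A} on each such $X$. There is a smooth map $X\to\cA$ to the Artin fan glued from the charts $[\Aff^{E(\Gamma)}/\Gm^{E(\Gamma)}]$ along all contractions and automorphisms, as in \cite{CCUW}.

Let $Y\to X$ be the Abel--Jacobi map from the stack $\mathbf{Div}$ of Marcus and Wise \cite{MW}, see also \cite[\S3.3]{BHPSS}. This stack parameterizes log curves with a piecewise linear function $\alpha$, taken up to constants. The map sends $\alpha$ to $\mathcal O(\pm\alpha)$, and we fix the sign so that a function with slopes $w$ gives multidegree $\dv w$. We use the following facts.
\begin{enumerate}
\item[$\bullet$] The map $Y\to X$ is proper and representable. Over nonsingular curves, it is the zero section.
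\item[$\bullet$] There is a smooth map $Y\to\cY$, over $\cA$, to the Artin fan with charts $[Y_w/T_w^\circ]$. The charts are indexed by graphs $\Gamma$ with an acyclic flow $w$ such that $(\Gamma,\dv w)$ is in our set.
\end{enumerate}
The second fact restates the definition: a flow $w$ is the slope of a function exactly when the edge lengths lie in $\tau_w$. Thus $Y$ is the pullback of $\cY$ from the Artin fan of $\mathfrak M_{g,n}$.

Choose a subdivision $\widetilde\cA\to\cA$ which is nonsingular with simple normal crossings, and on which the finitely many functions $z_G(w\ell)$ and $\delta_G(w\ell)$ occurring on the cones of $\cA$ are strict. We take it fine enough that the strict transform of $\cZ$ in $\widetilde X=X\times_\cA\widetilde\cA$ represents $\logDR$. All fibre products are taken in ordinary stacks.

\subsection{Piecewise polynomials and strata classes}\label{star}

Let $(G,w)$ be a flow graph. Over the chart of $(\Gamma,D)$, consider the contractions $\varphi:\Gamma\to G$ which carry $D$ to $\dv w$. Let $\Aff_\varphi\subset\Aff^{E(\Gamma)}$ be the subspace where the coordinates of the edges of $G$ vanish. The disjoint unions $\coprod_\varphi[\Aff_\varphi/\Gm^{E(\Gamma)}]$ glue to a finite unramified map $\cB_G\to\cA$. Its pullback $X_G$ is the restriction of $\Pic_{G,w}$ to $X$.

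Let $\tau$ be a cone of $\widetilde\cA$, with coordinates $x_1,\dots,x_s$ and generic graph $\Gamma_\tau$. The contractions $\Gamma_\tau\to G$ as above are the sheets of a finite \'etale cover $\cB_{\tau,G}$ of the closed stratum of $\tau$. There is a representable map of nonsingular stacks
$$\nu_\tau:\cB_{\tau,G}\to\cB_G\,.$$
On each sheet, $\delta_G(w\ell)|_\tau$ is a polynomial in the $x_i$. Write the sum of its monomials which involve every variable as $x_1\cdots x_s\,\delta_\tau$. Replacing $x_i$ by the class of the corresponding divisor, we view $\delta_\tau$ as a class on $\cB_{\tau,G}$.

\begin{definition}
For a stack $U\to\cB_G$ and $c\in\CH_*(U)$, let
$$\delta_G(w\ell)\star c=\sum_\tau\ \delta_\tau\cap\nu_\tau^!\,c\ \in\ \CH_*(U\times_\cA\widetilde\cA)\,,$$
where each term is pushed forward from $U\times_{\cB_G}\cB_{\tau,G}$.
\end{definition}

Taking $U=X_G$ defines $\sT_{G,w}$ on $\widetilde X$. We will see in Section \ref{BC} that the resulting logarithmic class does not depend on the subdivision. The operation has two basic properties.
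\begin{enumerate}
\item[(a)] It commutes with flat pullback, proper pushforward, and multiplication by operational classes on $U$.
\item[(b)] For $U=[\Aff_\varphi/\Gm^{E(\Gamma)}]$, the pushforward of $\delta_G(w\ell)\star[U]$ to $[\widetilde\Aff/\Gm^{E(\Gamma)}]$ is the piecewise polynomial $\delta_G(w\ell)$.
\end{enumerate}
Property (a) is inherited from the Gysin maps. In (b), we obtain $\sum_\tau x_1\cdots x_s\,\delta_\tau$, summed over the cones on which no edge of $G$ has identically zero length. This is the decomposition of $\delta_G(w\ell)$ according to the supports of its monomials. The other cones support no monomials, since $\delta_G$ vanishes on the boundary.

\subsection{Strata of $\mathbf{Div}$}

Over the chart of $(\Gamma,w')$ in $\cY$, take the disjoint union, over all contractions $(\Gamma,w')\to(G,w)$, of the orbit closures associated to the face $\tau_w$. These glue to a finite map $\cY_{G,w}\to\cY$ from a reduced stack, which also maps to $\cB_G$. Let $Y_{G,w}=Y\times_\cY\cY_{G,w}$. The Abel--Jacobi map induces a proper map $Y_{G,w}\to X_G$.

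\begin{lemma}\label{mult}
The pushforward of $[Y_{G,w}]$ to $X_G$ is $m(w)\prod_v\DR(\cL_v)$.
\end{lemma}

\begin{proof}
The bundles $\cL_v$ define a smooth map from $X_G$ to the product of the Picard spaces of the vertices. So $\prod_v\DR(\cL_v)$ is the class of the closure of the locus where every $C_v$ is nonsingular and every $\cL_v$ is trivial. Since $Y_{G,w}\to\cY_{G,w}$ is smooth, the generic points of $Y_{G,w}$ also lie over curves with every $C_v$ nonsingular.

Fix such a curve. The line bundles with every $\cL_v$ trivial form a torsor under $H^1(G,\Gm)=\Gm^{E(G)}/T_G$. The fibre of $Y_{G,w}$ is the fibre of $BT_w^\circ\to B\Gm^{E(G)}$. It is a torsor under $\Gm^{E(G)}/T_w^\circ$, which acts by rescaling the smoothing parameters of the nodes in the log structure.

Near a node with logarithmic equation $xx'=s_e$, the function $\alpha$ is represented, up to a factor from the base, by $x^{w_e}=s_e^{w_e}x'^{-w_e}$. Multiplying $s_e$ by $t_e$ therefore multiplies the gluing of $\mathcal O(\alpha)$ at the node by $t_e^{\pm w_e}$. Up to inversion, the map between the two torsors is the isogeny $t\mapsto[t^w]$. Its kernel is $T_w/T_w^\circ$, of order $m(w)$.
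\end{proof}

\subsection{Proof of Theorem \ref{A}}

Let $\cW=\cY\times_\cA\widetilde\cA$. Over the chart of $(\Gamma,w)$, the stack $\cW$ is
$$[(Y_w\times_{\Aff^E}\widetilde\Aff)/T_w^\circ]\,.$$
Restriction to the chart, followed by the finite pushforward to $\widetilde\Aff$, gives a map
$$\mathrm{loc}_w:\CH_*(\cW)\to R_w\,.$$

\begin{lemma}\label{sep}
A class $c\in\CH_*(\cW)$ with $\mathrm{loc}_w(c)=0$ for all $(\Gamma,w)$ is zero.
\end{lemma}

\begin{proof}
Let $\cW_{\le s}$ be the open substack over the graphs with at most $s$ edges. Suppose that $c$ vanishes on $\cW_{\le s-1}$. By excision, its restriction to $\cW_{\le s}$ is the pushforward of classes $c_{\Gamma,w}$ on the disjoint closed substacks lying over the pairs $(\Gamma,w)$ with $s$ edges.

The chart of one such pair maps to $\cW_{\le s}$ and meets none of the other closed substacks. The reduced preimage of its own closed substack is $[\pi^{-1}(0)/T_w^\circ]$, which is a finite \'etale cover of that substack with group $\Aut(\Gamma,w)$. The pullback of $c_{\Gamma,w}$ to the cover maps to $\mathrm{loc}_w(c)=0$ in $R_w$, so it vanishes by Lemma \ref{inj}. Our coefficients are rational, and hence $c_{\Gamma,w}=0$. The claim follows by induction on $s$.
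\end{proof}

Let $\cW^{\mathrm{str}}\subset\cW$ be the closure of the open point, which lies over the graph without edges. We claim that
\begin{equation}\label{onW}
[\cW^{\mathrm{str}}]=\sum_{(G,w)}\frac{\delta_G(w\ell)\star[\cY_{G,w}]}{m(w)\,|\Aut(G,w)|}\ \in\ \CH_*(\cW)\,,
\end{equation}
where the sum includes the trivial flow graph.

Fix a chart $(\Gamma,w')$, with acyclic graph $G'$ and variables $y$ as in Section \ref{toric}. By Lemma \ref{strict}, $\mathrm{loc}_{w'}$ sends the left side of \eqref{onW} to
$$\frac1{m(w')}\,N_{G'}\big(y-z_{G'}(y)\big)\,.$$
The contractions of $(\Gamma,w')$ to flow graphs, taken up to automorphisms of the target, correspond to the partitions $P\in\mathcal P(G')$. By Lemma \ref{faces} and properties (a) and (b), $\mathrm{loc}_{w'}$ sends the right side of \eqref{onW} to
$$\sum_{P\in\mathcal P(G')}\frac1{m(w'_P)}\cdot\frac{m(w'_P)}{m(w')}\ \delta_{G'/P}(y)\,N_P(y)\,.$$
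The two expressions agree in $R_{w'}$, by \eqref{key} with $u=y$. Lemma \ref{sep} now proves \eqref{onW}.

Finally, pull \eqref{onW} back along the smooth map $Y\times_X\widetilde X\to\cW$ and push it forward to $\widetilde X$. The left side becomes the class of the closure of the zero section over the nonsingular curves, which is $\logDR$. By property (a) and Lemma \ref{mult}, the term of $(G,w)$ becomes $\sT_{G,w}$. \qed

\section{Theorems \ref{B} and \ref{C}}\label{BC}

\subsection{Proof of Theorem \ref{B}}

Fix a flow graph $(G,w)$, and let $\mathfrak Q_{G,w}$ be the sum of the terms of \eqref{Q} whose flow graph is isomorphic to $(G,w)$. Define a strict piecewise power series $\Omega$ on $\cB_G$ as follows. On the sheet of $\varphi:\Gamma\to G$, let
$$\Omega=\exp\Big(-\frac12\sum_{e\in E(G)}w_e^2\ell_e\Big)\prod_{v\in V(G)}\Cont_{\varphi^{-1}(v),\,D-\dv w}\,.$$
Equalities in the Chow ring of $\widetilde\cA$ can be checked on charts. So properties (a) and (b) give
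\begin{equation}\label{PQ}
\Phi(\mathfrak Q_{G,w})=\frac1{|\Aut(G,w)|}\ j_*\big(\delta_G(w\ell)\star\Phi(\Omega)\big)\,.
\end{equation}

On $X_G$, we have $\Phi(\ell_e)=-\psi_e-\psi'_e$ for $e\in E(G)$, where $\psi_e,\psi'_e$ are the cotangent classes of the two branches. Expand $c_1(\cL_v)^2$ and sum over $v$. The terms linear in $w$ cancel, because $\cL$ has the same fibre at both branches of a node. Hence
$$\sum_v\eta(\cL_v)=j^*\eta-\sum_{e\in E(G)}w_e^2(\psi_e+\psi'_e)\,.$$
The multidegree of $\cL_v$ is the restriction of $D-\dv w$. We conclude that
$$j^*\exp(-\eta/2)\cdot\Phi(\Omega)=\prod_v\mathbf P(\cL_v)\,.$$

By \eqref{pixton}, this product equals $\prod_v\DR(\cL_v)$ in degree $\sum_vg(v)=g-h^1(G)$, and vanishes in higher degrees. The function $\delta_G$ is homogeneous of degree $h^1(G)$. So \eqref{PQ} shows that
$$\exp(-\eta/2)\,\Phi(\mathfrak Q_{G,w})$$
equals $\sT_{G,w}$ in degree $g$ and vanishes in higher degrees. In particular, $\sT_{G,w}$ is independent of the subdivision.

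Summing over $(G,w)$ and applying Theorem \ref{A} proves the statement on $\Pic$. The statement on $\Mbar_{g,n}$ follows by pullback, since $\eta(\cL_A)=k^2\kappa_1-\sum_ia_i^2\psi_i$. \qed

\subsection{Proof of Theorem \ref{C}}

The class $\logDR$ is unchanged by log modifications of the base, subdivisions of the curve, and twists by piecewise linear functions, see \cite{HS} and \cite[\S5.4]{HMPPS}. So $\logDR(\widehat\cL)=\logDR_{g,A}$, and (i) is the pullback of Theorem \ref{A} by $\widehat\cL$.

For every nondegenerate $\theta$, the calculation of \cite[\S7.4]{HMPPS} shows that $\mathbf P^{g,\theta}_{g,A}=\DR(\cL^\theta)$. The formula in (ii) therefore follows from (i).

Suppose that $\theta$ is small. Let $D$ be a $\theta$-stable multidegree on a quasi-stable model $\widehat\Gamma$ of $\Gamma$. For a nonempty proper set $W$ of vertices of $\widehat\Gamma$, let $\mathrm{val}(W)$ be the number of edges leaving $W$. Smallness and nondegeneracy give $\theta(W)<\mathrm{val}(W)/2$. Indeed, either $\theta(W)=0$, or $W$ cuts out a nonempty proper subset of $V(\Gamma)$ with at most $\mathrm{val}(W)$ edges leaving it. Hence
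$$D(W)\le\theta(W)+\mathrm{val}(W)/2<\mathrm{val}(W)\,.$$
A nontrivial flow graph has a sink. If $(\widehat\Gamma,D)$ contracted to $(G,\dv w)$, the preimage $W$ of the sink would satisfy $D(W)\ge\mathrm{val}(W)$. So no such contraction exists, and $\sT_{G,w}(\cL^\theta)=0$. \qed

\section{Calculations}

\subsection{Coefficients}

\noindent$\bullet$ \emph{Bridges.} If $e$ is a bridge of $G$, then $K_G$ splits off the coordinate line of $e$ orthogonally, and $N_G(u-z_G(y))$ involves neither $u_e$ nor $y_e$. So $f_{G,F}$ is zero for $e\in F$, and is a sum of polar fractions for $e\notin F$. Hence $\delta_G=0$.

\medskip\noindent$\bullet$ \emph{Parallel edges.} For $s$ parallel edges, $K_G$ is a line with coordinate $t$. We have $N_G=t^{s-1}$, and every coordinate of $z_G(y)$ is $\min y$. Only $F=E$ contributes, which gives \eqref{banana}.

\medskip\noindent$\bullet$ \emph{Cycles.} Suppose that $G$ is a cycle. Let $y_+$ and $y_-$ be the sums of the $y_e$ over the edges pointing in the two directions around it. Then $N_G=u_+$, and Lemma \ref{zlemma}(i) gives $z_G(y)_+=\min(y_+,y_-)$. For $F\ne E$, the function $f_{G,F}$ has negative degree in $u$, so $q_{G,F}=0$. Hence
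\begin{equation}\label{cycle}
\delta_G=-\sum_{F\subset E}(-1)^{|E\setminus F|}\min\big((y_F)_+,(y_F)_-\big)\,.
\end{equation}

\noindent$\bullet$ \emph{A nontrivial polynomial part.} Let $G$ have edges $1,2$ from $a$ to $b$, an edge $3$ from $b$ to $c$, and an edge $4$ from $a$ to $c$. Write $u=(s,s,t,s+t)$, so that $N_G=s(s+t)$. For $F=\{1,2,4\}$ and $\mu=\min(y_1,y_2,y_4)$,
$$f_{G,F}=\frac{\mu^2-\mu(2s+t)}t=\frac{\mu^2-2\mu(s+t/3)}t-\frac\mu3\,.$$
The first term on the right is a polar fraction, so $q_{G,F}=-\mu/3$.

\subsection{Genus 1}

On a graph with one cycle, a flow on a contraction to a cycle lifts uniquely to a flow with the given divisor. Summing \eqref{cycle} over the contractions undoes the alternating sum. Theorem \ref{B} becomes
$$\logDR_{1,A}=\DR_{1,A}-\Phi\Big(\sum_w\min(y_+,y_-)\Big)\,,$$
where $w$ runs over the acyclic flows whose divisor is the multidegree of $\cL_A$. Here $y_\pm$ are the sums of $|w_e|\ell_e$ over the edges of the cycle on which $w$ runs in the two directions. This is the formula of \cite[\S8.3]{HMPPS}.

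For a large stability condition, take $n=2$ and $k=a_1=a_2=0$. Let $\theta$ have the values $\pm3/2$ on the graph with two vertices and two edges. For $\ell_1<\ell_2$, the bundle $\cL^\theta$ has multidegree $(1,1,-2)$ on a triangle. There is one acyclic flow with this divisor, and it has $y_+=y_-=\ell_1$. By Theorem \ref{C},
$$\mathbf P^{1,\theta}_{1,(0,0)}=-\lambda_1+\Phi\big(\min(\ell_1,\ell_2)\big)\,.$$

\subsection{A graph of genus 2}

Let $\Gamma$ have two rational vertices joined by three edges, with $D=(3,-3)$. The only flow which contributes a correction is $w=(1,1,1)$. With $\mu=\min(\ell_1,\ell_2,\ell_3)$, we find
$$\mathfrak Q=\Cont_{\Gamma,D}+\Big(\mu^2-\tfrac23\,\mu\,(\ell_1+\ell_2+\ell_3)\Big)\exp\Big(-\tfrac12(\ell_1+\ell_2+\ell_3)\Big)$$
on the cone of $\Gamma$. This function is strict on the star subdivision, which has three maximal cones. The subdivision obtained from a small stability condition in \cite[\S4.3]{HMPPS} has nine.

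\end{document}
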